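\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Der}{Der}
\newcommand{\Lg}{\mathfrak{g}}
\newcommand{\Lh}{\mathfrak{h}}
\newcommand{\Ln}{\mathfrak{n}}
\newcommand{\Lr}{\mathfrak{r}}
\newcommand{\Ls}{\mathfrak{s}}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[Post-Lie algebra structures and traces]{Post-Lie algebra structures and trace identities for semisimple Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Burde and Dekimpe proved that a pair of Lie algebras $(\Lg,\Ln)$ carries no post-Lie algebra structure if $\Lg$ is semisimple and $\Ln$ is solvable, or if $\Ln$ is semisimple and $\Lg$ is solvable and unimodular. We give short proofs of both theorems over any field of characteristic zero. In each case we sum the defining identities over an orthonormal basis and take a trace. No cohomology, conjugacy theorems, Borel subalgebras or roots are needed.
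\end{abstract}

\maketitle

\section{Introduction}

Post-Lie algebras originate in Vallette's work on operads \cite{VAL}. As structures on a pair of Lie algebras $(\Lg,\Ln)$ they are the infinitesimal form of affine actions of one Lie group on another \cite{BDV}, and for abelian $\Ln$ they reduce to pre-Lie algebra structures on $\Lg$. A basic problem is to decide which pairs carry such a structure. The main results of Burde and Dekimpe in \cite{BD} are two obstructions. There is no structure with $\Lg$ semisimple and $\Ln$ solvable \cite[Theorem 4.2]{BD}, and there is none with $\Ln$ semisimple and $\Lg$ solvable and unimodular \cite[Theorem 3.3]{BD}.

The proof of the first theorem in \cite{BD} has three stages. Whitehead's lemma excludes pre-Lie algebra structures on $\Lg$. This gives a lemma on annihilators in modules of dimension at most $\dim(\Lg)$. Finally $\Lg$ is embedded in $\Ln\rtimes\Der(\Ln)$, and the lemma is applied to a conjugating element supplied by the Levi--Malcev theorem. Burde, Dekimpe and Monadjem later showed that $\Ln\cong\Lg$ whenever $\Lg$ is complex semisimple \cite[Theorem 3.3]{BDM}. Their proof contains the same argument \cite[Lemma 2.3]{BDM} and adds results of Onishchik and Koszul. A related result for Lie groups \cite[Theorem 1.1]{DL} applies only to structures which can be integrated. The proof of the second theorem in \cite{BD} embeds $\Lg$ in a product of two Borel subalgebras, shows that they intersect in a Cartan subalgebra, and computes with root spaces. We are not aware of other proofs of the two theorems.

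Here we obtain both theorems directly from the axioms. The semisimple algebra of the pair provides a non-degenerate trace form. We take an orthonormal basis $(e_i)$ and consider the element
\[
u=\sum_i e_i\cdot e_i .
\]
Section 2 contains the notation and two standard lemmas, with their proofs. In section 3, where $\Lg$ is semisimple, we compute the right multiplication by $u$ in three lines and find that its trace equals both $0$ and $\dim(\Lg)$. In section 4, where $\Ln$ is semisimple, unimodularity means $u=0$, and a similar trace computation finishes the proof. The results of \cite{BD} on generalized derivations are independent of the two theorems and are not discussed.

Several ingredients have a history. For abelian $\Ln$, the element $u$ is the one occurring in the Casimir proof of Whitehead's first lemma \cite[Chapter III]{JAC}, and traces of right multiplications are a classical tool for pre-Lie algebras, see \cite{HEL} and \cite[Proposition 2.5]{BD}. The point of section 3 is that the Casimir computation also works for non-abelian $\Ln$, with one extra term, which is traceless if $\Ln$ is solvable. The operator $T$ of section 4 is a classical $r$-matrix in the sense of Semenov-Tian-Shansky \cite{STS}; for its relation to post-Lie algebras see \cite{BGN}, \cite{BG}. Contractions similar to those of section 4 appear in Getzler's work on Manin triples \cite{GET} and in Kostant's work on the cubic Dirac operator \cite{KOS}.

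\section{Post-Lie algebra structures and traces}

Let $V$ be a vector space of finite dimension $d\ge 1$ over a field $k$ of characteristic zero, and let $\Lg=(V,[\,,])$ and $\Ln=(V,\{\,,\})$ be Lie algebras. The following notion is from \cite{BDV}.

\begin{defi}
A bilinear product $x\cdot y$ on $V$ is called a {\it post-Lie algebra structure} on $(\Lg,\Ln)$ if, for all $x,y,z\in V$,
\begin{align}
x\cdot y-y\cdot x & =[x,y]-\{x,y\}, \label{p1}\\
[x,y]\cdot z & =x\cdot(y\cdot z)-y\cdot(x\cdot z), \label{p2}\\
x\cdot\{y,z\} & =\{x\cdot y,z\}+\{y,x\cdot z\}. \label{p3}
\end{align}
\end{defi}

We use the operators
\[
L(x)y=x\cdot y,\quad R(x)y=y\cdot x,\quad \ad(x)y=\{x,y\},\quad \ad_{\Lg}(x)y=[x,y].
\]
Thus $\ad$ without a subscript always refers to $\Ln$. Axioms \eqref{p2} and \eqref{p3} say that $L\colon\Lg\to\Der(\Ln)$ is a homomorphism, and \eqref{p1} says that
\begin{equation}\label{R}
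R(x)=L(x)-\ad_{\Lg}(x)+\ad(x).
\end{equation}
The algebra $\Lg$ is {\it unimodular} if $\tr\ad_{\Lg}(x)=0$ for all $x$.

Extension of scalars preserves the axioms, and also semisimplicity, solvability and unimodularity. So we assume from now on that $k$ is algebraically closed. Then every non-degenerate symmetric bilinear form on $V$ has an orthonormal basis.

We quote only the following textbook facts, see \cite[4.1, 5.2, 5.3, 6.2]{HUM}. By Lie's theorem, a solvable Lie subalgebra of $\End(V)$ is upper triangular in a suitable basis. By Cartan's criterion, a semisimple Lie algebra $\Ls$ satisfies $[\Ls,\Ls]=\Ls$, its adjoint map $\Ls\to\Der(\Ls)$ is bijective, and the trace form of each of its faithful finite-dimensional representations is non-degenerate.

\begin{lem}\label{solv}
Let $\Lr$ be a solvable ideal of a Lie subalgebra $\Lh\subseteq\End(V)$. Then $\tr(XY)=0$ for all $X\in[\Lh,\Lh]$ and $Y\in\Lr$.
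\end{lem}

\begin{proof}
Let $A,B\in\Lh$. The algebras $kA+\Lr$ and $kB+\Lr$ are solvable. Lie's theorem for $kB+\Lr$ shows that $[B,Y]\in\Lr$ is nilpotent. Hence $[B,Y]$ has zero diagonal in a basis which makes $kA+\Lr$ triangular. So $\tr([A,B]Y)=\tr(A[B,Y])=0$.
\end{proof}

The second lemma is the invariance of the Casimir tensor.

\begin{lem}\label{cas}
Let $D\in\End(V)$ have a skew-symmetric matrix in the basis $e_1,\dots,e_d$. Then every bilinear map $b\colon V\times V\to V$ satisfies
\[
\sum_i b(De_i,e_i)=-\sum_i b(e_i,De_i).
\]
\end{lem}

\begin{proof}
If $(D_{ij})$ is the matrix of $D$, then the difference of the two sides is $\sum_{i,j}(D_{ij}+D_{ji})\,b(e_i,e_j)=0$.
\end{proof}

\section{Pairs in which $\Lg$ is semisimple}

\begin{thm}[Burde, Dekimpe]\label{A}
If $\Lg$ is semisimple and $\Ln$ is solvable, then $(\Lg,\Ln)$ admits no post-Lie algebra structure.
\end{thm}

\begin{proof}
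Let $x\cdot y$ be such a structure. By \eqref{p1} the two brackets agree on the ideal $\ker(L)$ of $\Lg$. This ideal is therefore solvable, hence zero. So the form $(x,y)=\tr(L(x)L(y))$ is non-degenerate. All $\ad_{\Lg}(x)$ are skew-symmetric for it, because $L$ is a representation. Choose an orthonormal basis $e_1,\dots,e_d$ and put $u=\sum_i e_i\cdot e_i$. For $x\in V$ we have
\begin{align*}
x\cdot u & =\sum_i \bigl(e_i\cdot(x\cdot e_i)+[x,e_i]\cdot e_i\bigr) && \text{by \eqref{p2}}\\
 & =\sum_i e_i\cdot\bigl(x\cdot e_i-[x,e_i]\bigr) && \text{by Lemma \ref{cas}}\\
 & =\sum_i e_i\cdot\bigl(e_i\cdot x+\{e_i,x\}\bigr) && \text{by \eqref{p1}.}
\end{align*}
In other words,
\begin{equation}\label{key}
R(u)=\sum_i L(e_i)^2+\sum_i L(e_i)\ad(e_i).
\end{equation}
Now take traces. The first sum has trace $\sum_i(e_i,e_i)=d$. The second sum has trace $0$ by Lemma \ref{solv}, since $\ad(\Ln)$ is a solvable ideal of $\Lh=\Der(\Ln)$, and $\Lg=[\Lg,\Lg]$ gives $L(e_i)\in[\Lh,\Lh]$. On the other hand, \eqref{R} and \eqref{p3} yield
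\[
R(u)=L(u)-\ad_{\Lg}(u)+\sum_i[L(e_i),\ad(e_i)].
\]
As $u\in[\Lg,\Lg]$, this is a sum of commutators and has trace $0$. Hence $d=0$, a contradiction.
\end{proof}

\section{Pairs in which $\Ln$ is semisimple}

Now let $\Ln$ be semisimple, with Killing form $(x,y)=\tr(\ad(x)\ad(y))$ and an orthonormal basis $e_1,\dots,e_d$. Write $A^*$ for the adjoint of $A\in\End(V)$, so that $\ad(x)^*=-\ad(x)$. Given a post-Lie algebra structure on $(\Lg,\Ln)$, the isomorphism $\ad\colon\Ln\to\Der(\Ln)$ provides a homomorphism $\phi\colon\Lg\to\Ln$ with $x\cdot y=\{\phi x,y\}$. We put $T=2\phi+\id$.

\begin{lem}\label{T}
For all $x,y\in V$ we have
\begin{align}
2[x,y] & =\{Tx,y\}+\{x,Ty\}, \label{t1}\\
2T[x,y] & =\{Tx,Ty\}+\{x,y\}. \label{t2}
\end{align}
If $\Lg$ is solvable, then $T+T^*$ vanishes on $[\Lg,\Lg]$.
\end{lem}

\begin{proof}
Axiom \eqref{p1} reads $[x,y]=\{\phi x,y\}+\{x,\phi y\}+\{x,y\}$, which is \eqref{t1}. Adding $\phi[x,y]=\{\phi x,\phi y\}$ to it shows that $\psi=\phi+\id$ is also a homomorphism $\Lg\to\Ln$. Since $T=\psi+\phi$ and $\id=\psi-\phi$, both sides of \eqref{t2} equal $2\{\psi x,\psi y\}+2\{\phi x,\phi y\}$.

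Let $\Lg$ be solvable, $x\in[\Lg,\Lg]$ and $y\in V$. Lemma \ref{solv} with $\Lh=\Lr=\ad(\phi(\Lg))$ gives $(\phi x,\phi y)=0$, and likewise $(\psi x,\psi y)=0$. Hence
\[
(Tx,y)+(x,Ty)=2(\psi x,\psi y)-2(\phi x,\phi y)=0. \qedhere
\]
\end{proof}

\begin{thm}[Burde, Dekimpe]\label{B}
If $\Ln$ is semisimple and $\Lg$ is solvable and unimodular, then $(\Lg,\Ln)$ admits no post-Lie algebra structure.
\end{thm}

\begin{proof}
Given such a structure, consider the operator $M$ and its adjoint,
\[
M=\sum_i\ad(Te_i)\ad(e_i),\qquad M^*=\sum_i\ad(e_i)\ad(Te_i).
\]
Lemma \ref{cas} with $D=\ad(x)$ and $b(y,z)=\{y,Tz\}$ shows that $\sum_i\{Te_i,\{e_i,x\}\}=\sum_i\{e_i,T\{e_i,x\}\}$. So \eqref{t1} gives
\begin{equation}\label{M}
Mx=\sum_i[e_i,\{e_i,x\}].
\end{equation}
Applying $2T$ and using \eqref{t2}, we get $2TM=\sum_i\ad(Te_i)\,T\ad(e_i)+\sum_i\ad(e_i)^2$. The trace of this identity is
\begin{equation}\label{a}
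2\tr(TM)=\tr(TM^*)+d.
\end{equation}
By \eqref{M} the image of $M$ lies in $[\Lg,\Lg]$. As $\Lg$ is solvable, Lemma \ref{T} gives $(T+T^*)M=0$. Since $\tr(T^*M)=\tr(TM^*)$, it follows that
\begin{equation}\label{b}
\tr(TM)+\tr(TM^*)=0.
\end{equation}
Finally put $u=\sum_i e_i\cdot e_i=\frac12\sum_i\{Te_i,e_i\}$, so that $M-M^*=2\ad(u)$. For $x\in V$ we have
\begin{equation}\label{c}
(x,u)=\sum_i(x,\{\phi e_i,e_i\})=-\sum_i(e_i\cdot x,e_i)=-\tr R(x)=\tr\ad_{\Lg}(x).
\end{equation}
The last step uses \eqref{R} and the fact that $L(x)$ and $\ad(x)$ are skew-symmetric, hence traceless. As $\Lg$ is unimodular, we obtain $u=0$ and $M=M^*$. Now \eqref{a} says $\tr(TM)=d$, while \eqref{b} says $\tr(TM)=0$. This is a contradiction.
\end{proof}

\begin{rem}
The proof also measures how far a solvable $\Lg$ is from being unimodular. Equations \eqref{a}, \eqref{b} and \eqref{c} hold without unimodularity. The first two give $\tr(TM)=-\tr(TM^*)=d/3$, so that $\tr(T\ad(u))=d/3$. By \eqref{t1} this trace equals $2\tr\ad_{\Lg}(u)$. With \eqref{c} we find that every post-Lie algebra structure with $\Ln$ semisimple and $\Lg$ solvable satisfies
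\begin{equation}\label{norm}
\sum_i\bigl(\tr\ad_{\Lg}(e_i)\bigr)^2=(u,u)=\frac{\dim(\Ln)}{6}.
\end{equation}
\end{rem}

The following example is not needed for the proofs, but gives an independent check of the constants.

\begin{ex}
Let $\Ln=\Ln^-\oplus\Lh\oplus\Ln^+$ be a triangular decomposition, and let $-\phi$ be the projection onto $\Ln^-$. This gives the structure with solvable $\Lg$ from \cite[Proposition 3.1]{BD}. The element $u$ can be computed from any pair of dual bases. Choosing root vectors with $(x_\alpha,x_{-\alpha})=1$, we obtain $u=\sum_{\alpha>0}\{x_\alpha,x_{-\alpha}\}$. Under the Killing form this corresponds to the sum $2\rho$ of the positive roots. Thus \eqref{norm} becomes $(\rho,\rho)=\dim(\Ln)/24$, the strange formula of Freudenthal and de Vries \cite{FDV}.
\end{ex}

\end{document}
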